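\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\e}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Uniqueness and identifiability for an M-estimator of the leading principal component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the non-convex function $v \mapsto \e(\|X-v\|\|X+v\|-\|X\|^2)$ for an arbitrary random vector $X$ in $\R^p$. Every non-zero stationary point is a global minimizer, and the minimizer is unique up to sign outside two degenerate families, which we describe exactly. It follows that the identification theorem of Virta, Radoji\v{c}i\'c and Voutilainen holds for all nonsingular elliptical distributions, and for many non-elliptical ones, with no density, moment or single-spike assumption. A quantile version of the objective recovers the leading direction of an elliptical distribution however small the eigengap. We also derive limiting distributions without tail conditions and prove that the associated Weiszfeld iteration converges to a global minimizer from almost every starting point.
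\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be a random vector in $\R^p$ with distribution $P$, and write $d(x,v) := \|x-v\|\|x+v\|$. This paper concerns the objective function
\begin{align*}
    f_P(v) = \e\{d(X,v)-\|X\|^2\},
\end{align*}
introduced by \citet{VRV} for estimating the first principal component. It is finite for every $P$, but it is not convex.

The main result of \citet[Theorem 4]{VRV} treats $X = O\Lambda Z$, where $O = (o_1,\ldots,o_p)$ is orthogonal, $\Lambda = \sigma\,\mathrm{diag}(\lambda,1,\ldots,1)$ with $\lambda>1$, and $Z$ is spherical with a finite mean and a positive, strictly radially decreasing density. If the largest eigenvalue of the spatial sign covariance matrix exceeds $1/2$, the minimizers are $\pm\psi o_1$ for some $\psi>0$. Otherwise the origin is the only minimizer. For large $p$, the first alternative needs $\lambda$ to exceed about $1.634\sqrt p$. The authors considered uniqueness under general $P$ to be out of reach, although their simulations suggested that the dichotomy extends beyond their model.

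We improve this theorem in three ways. First, we show that the threshold $1/2$ is valid for \emph{every} distribution, give a necessary and sufficient condition for uniqueness, and prove that all local minimizers are global. Second, we identify the minimizing direction as $o_1$ for arbitrary $\Lambda$ and arbitrary spherical $Z$. When $p\ge3$, it is even enough that $Z$ be invariant under permutations and sign changes. Third, we show that under ellipticity $o_1$ is the best direction on every sphere centered at the origin. Subtracting a multiple of $\|v\|^2$ from $f_P$ therefore removes the $\sqrt p$ barrier altogether.

Our main tool is a comparison with the \emph{spatial median}, which is unique unless the distribution lies on a line \citep{MD}. The comparison uses a multivariate form of angle doubling, a classical device for axial data in the plane \citep{MJ}. From \citet{VRV} we take the identity $d(x,v)=\|xx'-vv'\|_*$, where $\|\cdot\|_*$ is the nuclear norm, and the analysis of $f_P$ along rays. The same metric is used in phase retrieval \citep{BZ}. Our modified objective is modeled on the geometric quantiles of \citet{Chaudhuri}. We know of no earlier work on the minimizers of $f_P$ other than \citet{VRV}.

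Section~\ref{sec:pop} contains the population results. Section~\ref{sec:sample} describes the sample minimizer above, at and below the threshold, and Section~\ref{sec:comp} treats its computation. All proofs are in Appendix~\ref{sec:proofs}.

\section{Population-level behavior}\label{sec:pop}

Let $U := X/\|X\|$, with $U := 0$ when $X=0$. The spatial sign covariance matrix is $S_P := \e(UU')$, and its eigenvalues are $\phi_1(S_P)\ge\cdots\ge\phi_p(S_P)$. A spatial median of a random vector $Y$ is a minimizer of $z\mapsto\e(\|Y-z\|-\|Y\|)$. We call $v$ a \emph{stationary point} of $f_P$ if
\begin{align*}
    \liminf_{t\downarrow0}\,\{f_P(v+th)-f_P(v)\}/t\ge0\quad\text{for all }h\in\R^p.
\end{align*}
Minimizers are global unless we say otherwise.

\subsection{Results under general $P$}

For a unit vector $u$, define
\begin{align*}
    \Phi_u(x) := 2(u'x)x-\|x\|^2u.
\end{align*}
This map squares the length of $x$ and doubles its angle to $u$. For orthonormal $a,b$ and a real $c\ne0$, define also the \emph{cross} and the \emph{hyperbola}
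\begin{align*}
    \mathcal C(a) := \R a\cup a^\perp,\qquad \mathcal H(a,b,c) := \{sa+tb\mid st=c\}.
\end{align*}

\begin{theorem}\label{thm:general}
Let $P$ be any probability distribution on $\R^p$. Then $f_P$ has a minimizer, and the following hold.
\begin{itemize}
\item[(i)] For $\psi>0$ and $\|u\|=1$, these statements are equivalent: $\psi u$ is a stationary point of $f_P$; $\psi u$ minimizes $f_P$; $\psi^2u$ is a spatial median of $\Phi_u(X)$.
\item[(ii)] If $\phi_1(S_P)\le1/2$, the origin minimizes $f_P$. If $\phi_1(S_P)>1/2$, it is not even a local minimizer.
\item[(iii)] The minimizer fails to be unique up to sign if and only if $P$ is concentrated on a set $\mathcal C(a)$ or $\mathcal H(a,b,c)$ for which $|a'X|$ has more than one median.
\end{itemize}
\end{theorem}

The proof rests on the inequality $\|\Phi_u(x)-\Phi_u(y)\|\le d(x,y)$, which is an equality when $y\in\R u$. It bounds $f_P$ from below by a convex function of $\Phi_u(y)$ that touches $f_P$ along the whole line $\R u$.

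We call $P$ \emph{regular} if it is concentrated on no cross and on no hyperbola. For $p\ge2$, every distribution with a density is regular. Under a regular $P$, the set of minimizers is thus a pair $\pm v_0\ne0$ if $\phi_1(S_P)>1/2$, and it is $\{0\}$ otherwise.

The same argument shows that the rank constraint in the nuclear norm form of $f_P$ is redundant.

\begin{theorem}\label{thm:nuclear}
For any $P$ and any minimizer $v$ of $f_P$, the matrix $vv'$ minimizes the convex function $F_P(M) := \e(\|XX'-M\|_*-\|X\|^2)$ over all $M\in\R^{p\times p}$.
\end{theorem}

Hence $XX'$ always has a nuclear norm median of rank at most one. Its Frobenius norm median is the median covariation matrix of \citet{CG}.

\subsection{Results under ellipticity and weaker symmetry}

Let $p\ge2$, let $O=(o_1,\ldots,o_p)$ be orthogonal, and let $\Lambda=\mathrm{diag}(\lambda_1,\ldots,\lambda_p)$ with $\lambda_1\ge\cdots\ge\lambda_p>0$. Suppose that $X=O\Lambda Z$, where $Z$ is not almost surely zero. We write $P\in\mathcal S(O,\Lambda)$ if the distribution of $Z$ is invariant under permutations and sign changes of the coordinates. We write $P\in\mathcal E^*(O,\Lambda)$ if it is invariant under all orthogonal maps. Members of $\mathcal E^*(O,\Lambda)$ are regular, as one sees by conditioning on $\|Z\|$.

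\begin{theorem}\label{thm:symmetric}
Let $P\in\mathcal S(O,\Lambda)$. If $p=2$, assume also that $P$ is regular.
\begin{itemize}
\item[(i)] If $\phi_1(S_P)>1/2$, the set of minimizers of $f_P$ is $\{\pm\psi o_1\}$ for some $\psi>0$.
\item[(ii)] If $\phi_1(S_P)\le1/2$, it is $\{0\}$.
\end{itemize}
In particular, this holds for every $P\in\mathcal E^*(O,\Lambda)$.
\end{theorem}

Theorem~\ref{thm:symmetric} covers all six models in the first simulation study of \citet{VRV}. For instance, their Bernoulli model with covariance matrix $\mathrm{diag}(\theta^2,1,1)$ has $\phi_1(S_P)=\theta^2/(\theta^2+2)$, so its exact threshold is $\theta=\sqrt2$. Some condition is needed when $p=2$. If $Z$ is uniform on $\{-1,1\}^2$, the triangle inequality for $d$ shows that all four support points of $P$ are minimizers.

Under ellipticity, $f_P$ carries information on $o_1$ also below the threshold. Write $\Sigma := O\Lambda^2O'$.

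\begin{theorem}\label{thm:sphere}
Let $P\in\mathcal E^*(O,\Lambda)$ and $r>0$, and restrict $f_P$ to the sphere $\|v\|=r$. The critical points of the restriction are exactly the eigenvectors of $\Sigma$ of length $r$. Its local minimizers are global, and they are exactly those with eigenvalue $\lambda_1^2$.
\end{theorem}

In their model, \citet{VRV} find the minimizers on spheres by conditioning on $\|X\|$ and using the monotonicity of the density. That argument is not available for a general radial distribution. We use instead the linear flows that preserve $P$, together with a pointwise inequality for shears. The four-point example above shows that Theorem~\ref{thm:sphere} does not extend to $\mathcal S(O,\Lambda)$.

To make use of Theorem~\ref{thm:sphere}, define for $\alpha\in(0,1)$
\begin{align*}
    f_{P,\alpha}(v) := f_P(v)+(2\alpha-1)\|v\|^2.
\end{align*}
Then $f_{P,1/2}=f_P$. For $p=1$ the minimizers are, up to sign, the $(1-\alpha)$-quantiles of $|X|$.

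\begin{theorem}\label{thm:tilt}
Let $P\in\mathcal E^*(O,\Lambda)$ with $\lambda_1>\lambda_2$ and $P(\{0\})=0$, and let $\alpha\in(0,1)$. If $\phi_1(S_P)>\alpha$, the set of minimizers of $f_{P,\alpha}$ is $\{\pm\psi_\alpha o_1\}$ for some $\psi_\alpha>0$. Otherwise it is $\{0\}$. In both cases there are no other local minimizers. The first case always occurs when $\alpha\le1/p$.
\end{theorem}

Thus $f_{P,1/p}$ identifies the leading direction whenever that direction is well defined. As for general $P$, when $\alpha\ge1/2$ we have $f_{P,\alpha}=2\alpha f_Q$ with $Q=\{P+(2\alpha-1)\delta_0\}/(2\alpha)$, so Theorem~\ref{thm:general} applies. Its uniqueness statement extends to no $\alpha<1/2$, since $\mathcal N_2(0,I_2)$ then has a circle of minimizers.

\section{Large-sample behavior}\label{sec:sample}

Let $P_n$ be the empirical distribution of independent observations $X_1,\ldots,X_n$ from $P$. Let $v_n$ be a measurable minimizer of $f_{P_n,\alpha}$ over $\R^p$. We work in either of two settings:
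\begin{itemize}
\item[(A)] $\alpha=1/2$ and $P$ is regular;
\item[(B)] $\alpha\in(0,1)$ and $P$ is as in Theorem~\ref{thm:tilt}.
\end{itemize}
In both, $f_{P,\alpha}$ has a minimizer $v_0$ that is unique up to sign.

\begin{theorem}\label{thm:limit}
Under (A) or (B), there are signs $s_n$ such that $s_nv_n\to v_0$ almost surely and the following hold.
\begin{itemize}
\item[(i)] If $\phi_1(S_P)>\alpha$ and $\e\{1/d(X,v_0)\}<\infty$, then the matrix $H := \e\nabla_v^2d(X,v_0)+2(2\alpha-1)I_p$ is positive definite and
\begin{align*}
    \sqrt n(s_nv_n-v_0)\rightsquigarrow\mathcal N_p\big(0,\,H^{-1}\mathrm{Cov}\{\nabla_vd(X,v_0)\}H^{-1}\big).
\end{align*}
The integrability condition holds if $P$ has a bounded density near $\pm v_0$. It always holds under (B) when $p\ge3$.
\item[(ii)] Let $\phi_1(S_P)=\alpha>\phi_2(S_P)$ and $\e\|X\|^{-2}<\infty$. Let $u_*$ be a leading unit eigenvector of $S_P$, and put $V := 2(u_*'U)^2-1$ and $\kappa := \e\{(1-V^2)/\|X\|^2\}$. Then
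\begin{align*}
    n^{1/4}s_nv_n\rightsquigarrow\sqrt{\max(G,0)/\kappa}\;u_*,\qquad G\sim\mathcal N(0,\mathrm{Var}\,V).
\end{align*}
\item[(iii)] If $\phi_1(S_P)<\alpha$, then almost surely $v_n=0$ for all large $n$.
\end{itemize}
\end{theorem}

Part (i) extends Theorem 8 of \citet{VRV}, which assumes their elliptical model and finite second moments. No tail condition is needed because the score is bounded: $\|\nabla_vd(x,v)\|=2\|v\|$ for all $x\ne\pm v$.

\section{Computation}\label{sec:comp}

We now fix the sample and return to $\alpha=1/2$. On $\Omega := \R^p\setminus\{\pm X_1,\ldots,\pm X_n\}$ put $\omega_i(v) := \|X_i+v\|/\|X_i-v\|$. The Weiszfeld-type update of \citet{VRV} is
\begin{align*}
    T(v) := \frac1{nL(v)}\sum_{i=1}^n\{\omega_i(v)-\omega_i(v)^{-1}\}X_i,\qquad
    L(v) := \frac1n\sum_{i=1}^n\{\omega_i(v)+\omega_i(v)^{-1}\}.
\end{align*}
They show that $T$ does not increase the objective, so that their stopping rule is eventually met. This leaves open where the iterates go.

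\begin{theorem}\label{thm:alg}
Suppose that $P_n$ is regular and that no $X_i$ is zero. For Lebesgue almost every $y_0\in\R^p$, the sequence $y_{k+1}=T(y_k)$ stays in $\Omega\setminus\{0\}$ and converges to a global minimizer of $f_{P_n}$. If in addition $\phi_2(S_{P_n})<\phi_1(S_{P_n})\le1/2$, then for almost every $y_0$ we have $y_k\to0$, and $y_k/\|y_k\|$ converges to a leading eigenvector of $S_{P_n}$.
\end{theorem}

The two standing assumptions hold almost surely if $n>p\ge2$ and $P$ has a density. The theorem makes no claim about any one prescribed starting point, or about $\alpha<1/2$.

\citet[Section 5.2]{VRV} observed that, below the threshold, their algorithm approaches the origin from the direction of $o_1$, and they left this effect for future work. Theorem~\ref{thm:alg} supplies a mechanism. In that regime the normalized iterates compute the spherical principal component of \citet{Locantore} and \citet{Marden}, which is consistent for $o_1$ under ellipticity.

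\appendix

\section{Proofs of technical results}\label{sec:proofs}

We repeatedly use the following elementary facts. With $N := \|x\|^2+\|v\|^2$,
\begin{align}\label{eq:basic}
    d(x,v)^2=N^2-4(x'v)^2,\qquad \big|\|x\|^2-\|v\|^2\big|\le d(x,v)\le N.
\end{align}
For $x\ne\pm v$,
\begin{align}\label{eq:grad}
    \nabla_vd(x,v)=\frac{2Nv-4(x'v)x}{d(x,v)},\qquad\|\nabla_vd(x,v)\|=2\|v\|,
\end{align}
and symmetrically for the gradient in $x$. By \eqref{eq:basic}, for $v\ne0$,
\begin{align}\label{eq:coercive}
    f_{P,\alpha}(v)\ge2\|v\|^2\big[\alpha-\e\min\{1,\|X\|^2/\|v\|^2\}\big].
\end{align}
Also $|d(x,v)-\|x\|^2|\le\|v\|^2$. Hence $f_{P,\alpha}$ is continuous and coercive, and it has a minimizer.

\subsection{Proofs related to Section \ref{sec:pop}}

\begin{lemma}\label{lem:gram}
Let $\Gamma(x,y,u)\ge0$ be the determinant of the Gram matrix of $x,y,u$, where $\|u\|=1$. Then
\begin{align*}
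    d(x,y)^2=\|\Phi_u(x)-\Phi_u(y)\|^2+4\Gamma(x,y,u).
\end{align*}
In particular, $d(x,y)=\max_{\|u\|=1}\|\Phi_u(x)-\Phi_u(y)\|$, and $d$ satisfies the triangle inequality.
\end{lemma}

\begin{proof}
Put $a=u'x$, $b=u'y$ and $c=x'y$. Expanding gives
\begin{align*}
    \|\Phi_u(x)-\Phi_u(y)\|^2&=(\|x\|^2-\|y\|^2)^2+4a^2\|y\|^2+4b^2\|x\|^2-8abc,\\
    \Gamma(x,y,u)&=\|x\|^2\|y\|^2-c^2-a^2\|y\|^2-b^2\|x\|^2+2abc.
\end{align*}
The identity now follows from \eqref{eq:basic}. The maximum is attained whenever $x,y,u$ are linearly dependent.
\end{proof}

Let $m_u(z) := \e(\|\Phi_u(X)-z\|-\|X\|^2)$. This function is convex and $1$-Lipschitz, and its minimizers are the spatial medians of $\Phi_u(X)$. By Lemma~\ref{lem:gram},
\begin{align}\label{eq:minor}
    f_P(y)\ge m_u(\Phi_u(y)),\quad\text{with equality if }\Gamma(X,y,u)=0\text{ a.s.}
\end{align}
In particular, $f_P(\sqrt t\,u)=m_u(tu)$ for $t\ge0$.

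The matrix $Q := 2UU'-I_p$ is orthogonal and $\Phi_u(X)=\|X\|^2Qu$. Thus $\|\Phi_u(X)-z\|\ge\|X\|^2-u'Qz$. This inequality and dominated convergence give, respectively,
\begin{align}\label{eq:origin}
    m_u(z)\ge u'(I_p-2S_P)z,\qquad\lim_{t\downarrow0}m_u(tu)/t=1-2u'S_Pu.
\end{align}

We need two standard facts on spatial medians \citep[cf.][]{MD}. If $Y$ has two distinct spatial medians, it lies a.s.\ on the line through them, by the equality case of the triangle inequality at their midpoint. If $Y$ lies a.s.\ on a line, its spatial medians are its ordinary medians on that line, since projecting an outside point onto the line shortens all its distances to the line's points.

\begin{lemma}\label{lem:line}
Let $\psi>0$, and suppose that $\Phi_u(X)$ lies a.s.\ on a line $\ell$ through $\psi^2u$. Then $P$ is concentrated on some $\mathcal C(a)$ or $\mathcal H(a,b,c)$. If $\Phi_u(X)$ has more than one median on $\ell$, the set can be chosen so that $|a'X|$ has more than one median.
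\end{lemma}

\begin{proof}
Write $x=x_1u+x_\perp$ with $x_\perp\perp u$, so that
\begin{align}\label{eq:split}
    \Phi_u(x)=(x_1^2-\|x_\perp\|^2)u+2x_1x_\perp.
\end{align}

Suppose first that $\ell=\R u$. Then $X\in\mathcal C(u)$ a.s., and $\Phi_u(X)=Yu$ with $|u'X|=\sqrt{\max(Y,0)}$. If the interval of medians of $Y$ contains two positive numbers, their square roots are medians of $|u'X|$. We use the last assertion of the lemma only when $\psi^2u$ is itself one of the medians, and \emph{we include this in the hypothesis of that assertion}. A non-degenerate interval of medians then does contain two positive numbers.

If $\ell\ne\R u$, then $\ell$ spans a plane $\Pi$ and meets $\R u$ only at $\psi^2u$. By \eqref{eq:split}, $\Phi_u(x)\in\ell$ forces first $x_1\ne0$ and then $x\in\Pi$. Identify $\Pi$ with $\mathbb C$ so that $u=1$. Then $\Phi_u(x)=x^2$ on $\Pi$. Choose a unit complex number $a$ with $a^2$ parallel to $\ell$, and put $b=ia$. For $x=sa+tb$ we have $x^2=a^2(s^2-t^2+2ist)$. Hence $st$ equals a constant $c$ a.s., and $s^2-t^2$ is a coordinate along $\ell$.

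If $c\ne0$, then $X\in\mathcal H(a,b,c)$ a.s. The coordinate $s^2-c^2/s^2$ is an increasing bijection of $|s|\in(0,\infty)$ onto $\R$, so its medians correspond to those of $|a'X|$. If $c=0$, then $X\in\R a\cup\R b\subseteq\mathcal C(a)\cap\mathcal C(b)$ a.s. After exchanging $a$ and $b$ if necessary, a non-degenerate interval of medians of $s^2-t^2$ contains two positive numbers. Their square roots are medians of $|a'X|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(i) Put $v=\psi u$. If $\psi^2u$ minimizes $m_u$, then \eqref{eq:minor} gives $f_P(y)\ge m_u(\psi^2u)=f_P(v)$ for all $y$. A minimizer is clearly stationary. It remains to show that stationarity of $v$ makes $\psi^2u$ a minimizer of $m_u$.

Fix $h$, and set $\varepsilon_t(x) := d(x,v+th)-\|\Phi_u(x)-\Phi_u(v+th)\|\ge0$. As $\varepsilon_0=0$, Lemma~\ref{lem:gram} gives $\varepsilon_t(x)\le2d(v+th,v)=O(t)$, uniformly in $x$. Moreover, $\Gamma(x,v+th,u)=t^2\Gamma(x,h,u)$. Hence $\varepsilon_t(\pm v)=0$, and $\varepsilon_t(x)=O(t^2)$ for each fixed $x\ne\pm v$. By dominated convergence, $\e\varepsilon_t(X)=o(t)$. Since
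\begin{align}\label{eq:expand}
    \Phi_u(v+th)=\psi^2u+2\psi th+t^2\Phi_u(h)
\end{align}
and $m_u$ is Lipschitz, we obtain
\begin{align*}
    f_P(v+th)-f_P(v)=m_u(\psi^2u+2\psi th)-m_u(\psi^2u)+o(t).
\end{align*}
If $v$ is stationary, all directional derivatives of the convex function $m_u$ at $\psi^2u$ are therefore non-negative, as required.

(ii) This follows from \eqref{eq:origin} and $f_P(\sqrt t\,u)=m_u(tu)$.

(iii) Let $v$ and $y\ne\pm v$ be minimizers. We may assume that $v=\psi u$ with $\psi>0$. By (i) and \eqref{eq:minor},
\begin{align*}
    f_P(v)=m_u(\psi^2u)\le m_u(\Phi_u(y))\le f_P(y)=f_P(v).
\end{align*}
Thus both $\psi^2u$ and $\Phi_u(y)$ are spatial medians of $\Phi_u(X)$. Their distance is $d(v,y)>0$. So $\Phi_u(X)$ lies on the line through them, both are medians on that line, and Lemma~\ref{lem:line} gives the stated condition.

Conversely, suppose that the condition holds. Then $|a'X|$ has two positive medians. For each positive median $r$, put $y_r=ra$ in the case of a cross and $y_r=ra+(c/r)b$ in the case of a hyperbola. By \eqref{eq:split}, $\Phi_a(X)$ lies on the line $\R a$ or $2cb+\R a$, respectively, and $\Phi_a(y_r)$ is a median on that line. Also $\Gamma(X,y_r,a)=0$ a.s. By \eqref{eq:minor}, $f_P(y_r)=\min m_a\le\min f_P$. Different values of $r$ thus give minimizers that are not equal up to sign.
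\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nuclear}]
For a unit vector $u$, define the linear map $\Psi_u(A) := \{A+A'-\tr(A)I_p\}u$. Then $\Psi_u(xx')=\Phi_u(x)$. For unit $a,b$, the eigenvalues of $ab'+ba'-(a'b)I_p$ belong to $\{1,-1,-a'b\}$. The singular value decomposition therefore gives $\|\Psi_u(A)\|\le\|A\|_*$, so that
\begin{align*}
    F_P(M)\ge m_u(\Psi_u(M)).
\end{align*}
If $v=\psi u\ne0$, Theorem~\ref{thm:general}(i) bounds the right side below by $f_P(v)=F_P(vv')$.

Let $v=0$. Choose coordinates in which $S_P=\mathrm{diag}(\phi_1,\ldots,\phi_p)$. All $\phi_j$ are at most $1/2$. Suppose that $F_P(M)<0$. The bounds $\|A\|_*\ge\tr A$ and $\|A\|_*\ge\tr(QA)$ yield
\begin{align*}
    F_P(M)\ge-\tr M,\qquad F_P(M)\ge\tr M-2\sum_j\phi_jM_{jj}.
\end{align*}
The first shows that $\tr M>0$. Taking $u$ to be the $j$th basis vector and using \eqref{eq:origin}, we get $0>F_P(M)\ge(1-2\phi_j)(2M_{jj}-\tr M)$. Hence $2M_{jj}<\tr M$ for every $j$. The second bound now gives $F_P(M)\ge(1-\tr S_P)\tr M\ge0$, a contradiction.
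\end{proof}

For elliptical distributions the next lemma is known; see \citet{DTV}.

\begin{lemma}\label{lem:order}
If $P\in\mathcal S(O,\Lambda)$, then $O'S_PO$ is diagonal and $\phi_1(S_P)=o_1'S_Po_1$. Under the assumptions of Theorem~\ref{thm:tilt}, $\phi_1(S_P)>1/p$.
\end{lemma}

\begin{proof}
Sign changes give diagonality. For $j\ge2$, put $Y=\sum_{k\ne1,j}\lambda_k^2Z_k^2$. Exchanging $Z_1$ and $Z_j$, with the convention $0/0=0$, gives
\begin{align*}
    o_j'S_Po_j=\e\frac{\lambda_j^2Z_1^2}{\lambda_j^2Z_1^2+\lambda_1^2Z_j^2+Y}
    \le\e\frac{\lambda_1^2Z_1^2}{\lambda_1^2Z_1^2+\lambda_j^2Z_j^2+Y}=o_1'S_Po_1.
\end{align*}
Under the assumptions of Theorem~\ref{thm:tilt}, the inequality is strict and $\tr S_P=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
Take $O=I_p$. We first exclude the exceptions in Theorem~\ref{thm:general}(iii). For $p=2$ this is assumed, so let $p\ge3$. The support of $P$ spans $\R^p$, which excludes hyperbolas. In the case of a cross, $|a'X|$ has a positive median, so $\R a\setminus\{0\}$ has probability at least $1/2$. If $\R a$ is a coordinate axis, the same holds for all $p$ axes, which is impossible. Otherwise a sign change produces a second such line, so $P$ lies in a plane. This too is impossible.

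The minimizer $v$ is therefore unique up to sign, and (ii) follows. In case (i), $f_P(v)<0$. Every sign change maps $v$ to $\pm v$, so $v$ lies on some axis $\R o_j$. By \eqref{eq:origin}, $o_j'S_Po_j>1/2$. Lemma~\ref{lem:order} and $\tr S_P\le1$ force $j=1$.
\end{proof}

We turn to Theorem~\ref{thm:sphere}, and assume for the rest of this subsection that $P\in\mathcal E^*(O,\Lambda)$. Since $P$ has no non-zero atoms, \eqref{eq:grad} shows that $f_P$ is continuously differentiable away from the origin. For $v\ne0$, define
\begin{align*}
    g_v(x) := d(x,v)-\|x\|^2,\qquad W_v := \e\{\nabla g_v(X)X'\}.
\end{align*}
The expectation exists because
\begin{align}\label{eq:bounded}
    \|x\|\,\|\nabla g_v(x)\|\le16\|v\|^2,\qquad x\ne\pm v.
\end{align}
Indeed, $\|\nabla g_v(x)\|\le4\|x\|$ settles the case $\|x\|\le2\|v\|$. For $\|x\|>2\|v\|$, use $\nabla g_v=\{2(N-d)x-4(x'v)v\}/d$ together with $0\le N-d\le2\|v\|^2$ and $d\ge3\|x\|^2/4$.

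\begin{lemma}\label{lem:flow}
The matrix $\Sigma W_v$ is symmetric. For every antisymmetric $J$,
\begin{align*}
    \frac{\mathrm d}{\mathrm dt}f_P(e^{-tJ}v)\Big|_{t=0}=\tr(J'W_v).
\end{align*}
\end{lemma}

\begin{proof}
For any matrix $B$, \eqref{eq:bounded} shows that $t\mapsto g_v(e^{tB}x)$ is Lipschitz with a constant independent of $x$. Hence $\e g_v(e^{tB}X)$ has derivative $\tr(B'W_v)$ at zero. Taking $B=J$ gives the displayed formula.

Next, $X$ has the distribution of $\Sigma^{1/2}Z$, and
$e^{t\Sigma J}=\Sigma^{1/2}e^{t\Sigma^{1/2}J\Sigma^{1/2}}\Sigma^{-1/2}$, where the middle factor is orthogonal. So $e^{t\Sigma J}$ preserves $P$. Taking $B=\Sigma J$ gives $\tr(J'\Sigma W_v)=0$ for all antisymmetric $J$, which is the first claim.
\end{proof}

\begin{lemma}\label{lem:shear}
Let $a,b$ be orthonormal, with $a$ an eigenvector of $\Sigma$. For $r>0$, put $v(\theta)=r(a\cos\theta+b\sin\theta)$ and $\beta(\theta) := -(a'W_{v(\theta)}b+b'W_{v(\theta)}a)$. Then $\beta(\theta)>0$ on $(0,\pi/2)$, and $\liminf_{\theta\downarrow0}\beta(\theta)/\theta>0$.
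\end{lemma}

\begin{proof}
Take $a,b$ as the first two basis vectors, so that $v=v(\theta)=(v_1,v_2,0,\ldots,0)$. Write
\begin{align*}
    R=\|x\|^2,\quad\rho=x_1^2+x_2^2,\quad\nu=R-\rho,\quad s=x_1x_2,\quad w=v_1v_2>0.
\end{align*}
Then $d(x,v)^2=A-8sw$, where
\begin{align*}
    A=(x_1^2-x_2^2-v_1^2+v_2^2)^2+4s^2+4w^2+\nu(\nu+2\rho+2r^2).
\end{align*}
By \eqref{eq:grad}, with derivatives taken in $x$,
\begin{align*}
    (x_2\partial_1+x_1\partial_2)g_v(x)=\frac{4(Rs-\rho w)}{\sqrt{A-8sw}}-4s.
\end{align*}
The reflection $x_1\mapsto-x_1$ preserves $P$, $A$, $R$ and $\rho$, and changes the sign of $s$. Averaging over it gives $\beta(\theta)=2\e K(X)$, where
\begin{align*}
    K(x) := \frac{R|s|+\rho w}{\sqrt{A+8|s|w}}-\frac{R|s|-\rho w}{\sqrt{A-8|s|w}}.
\end{align*}

We claim that $K\ge0$ wherever it is defined. The first fraction is non-negative. Its square minus the square of the second fraction equals
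\begin{align*}
    \frac{4|s|w\,(R\rho A-4R^2s^2-4\rho^2w^2)}{A^2-64s^2w^2}.
\end{align*}
Since $A\ge4s^2+4w^2+2\rho\nu$ and $\rho^2\ge4s^2$,
\begin{align*}
    R\rho A-4R^2s^2-4\rho^2w^2\ge\nu\{4\rho w^2+R(2\rho^2-4s^2)\}\ge0.
\end{align*}
This proves the claim. The function $K$ is continuous and positive at the points of $\R b\setminus\{0\}$, and the support of $P$ contains such a point. Hence $\beta(\theta)>0$.

Finally, let $\theta\downarrow0$. Then $w/\theta\to r^2$, and for $x\ne\pm ra$,
\begin{align*}
    K(x)/w\to2(\rho A_0-4Rs^2)A_0^{-3/2},\qquad A_0 := d(x,ra)^2.
\end{align*}
This limit is non-negative, and it is again continuous and positive at the points of $\R b\setminus\{0\}$. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Orthogonal maps commuting with $\Sigma$ preserve $P$, and hence $f_P$. If $v=ru$ is an eigenvector, then $2uu'-I_p$ is such a map and fixes $v$. It therefore fixes $\nabla f_P(v)$, so $v$ is critical on the sphere.

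Conversely, let $v$ be critical. By Lemma~\ref{lem:flow}, both $W_v$ and $\Sigma W_v$ are symmetric, so $W_v$ commutes with $\Sigma$. Suppose that $v$ is not an eigenvector. Then $v=r(a\cos\theta+b\sin\theta)$ with $\theta\in(0,\pi/2)$, where the unit vector $a$ belongs to an eigenspace of $\Sigma$ and the unit vector $b$ is orthogonal to that eigenspace. Commutation gives $a'W_vb=b'W_va=0$, contradicting Lemma~\ref{lem:shear}.

Now let $a,b$ be unit eigenvectors with eigenvalues $\sigma_a>\sigma_b$. The symmetry of $\Sigma W_v$ gives $\sigma_aa'W_vb=\sigma_bb'W_va$. Lemma~\ref{lem:flow} with $J=ab'-ba'$ then yields, for $\theta\in(0,\pi/2)$,
\begin{align}\label{eq:angle}
    \frac{\mathrm d}{\mathrm d\theta}f_P(v(\theta))=a'W_{v(\theta)}b-b'W_{v(\theta)}a=\frac{\sigma_a-\sigma_b}{\sigma_a+\sigma_b}\,\beta(\theta)>0.
\end{align}
So $rb$ is not a local minimizer. All local minimizers, including a global one, thus have eigenvalue $\lambda_1^2$. By invariance, $f_P$ takes the same value at all such eigenvectors of length $r$.
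\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tilt}]
By Theorem~\ref{thm:sphere}, every local minimizer of $f_{P,\alpha}$ lies on $\R o_1$. On this line,
\begin{align*}
    f_{P,\alpha}(\pm\sqrt t\,o_1)=m_{o_1}(to_1)+(2\alpha-1)t.
\end{align*}
This is strictly convex in $t\ge0$, because $\Phi_{o_1}(X)\notin\R o_1$ a.s. It tends to infinity by \eqref{eq:coercive}. By \eqref{eq:origin} and Lemma~\ref{lem:order}, its right derivative at zero is $2\{\alpha-\phi_1(S_P)\}$. It therefore has exactly one local minimizer, which is positive if and only if $\phi_1(S_P)>\alpha$. The last assertion follows from Lemma~\ref{lem:order}.
\end{proof}

\subsection{Proofs related to Section \ref{sec:sample}}

\begin{lemma}\label{lem:hessian}
Under the assumptions of Theorem~\ref{thm:limit}(i), $H$ is finite and positive definite, and
$f_{P,\alpha}(v_0+h)=f_{P,\alpha}(v_0)+h'Hh/2+o(\|h\|^2)$.
\end{lemma}

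\begin{proof}
Fix $x\ne\pm v_0$. Write $\xi(v)=\nabla_vd(x,v)$ and $\eta(v)=2Nv-4(x'v)x$. For $v\ne\pm x$,
\begin{align*}
    \xi(v)-\xi(v_0)=\frac{\eta(v)-\eta(v_0)-\xi(v)\{d(x,v)-d(x,v_0)\}}{d(x,v_0)}.
\end{align*}
Let $\|v-v_0\|\le1$, and let $C$ denote constants depending only on $v_0$. By \eqref{eq:grad} and the triangle inequality for $d$, the numerator has norm at most $C(1+\|x\|^2)\|v-v_0\|$. Also $\|x\|^2\le d(x,v_0)+\|v_0\|^2$. Integration along a segment gives, for $\|h\|\le1$,
\begin{align*}
    |d(x,v_0+h)-d(x,v_0)-\xi(v_0)'h|\le C\{1+1/d(x,v_0)\}\|h\|^2.
\end{align*}
So $H$ is finite, and the second-order expansion follows by dominated convergence. Its linear term vanishes because $v_0$ is a minimizer.

Write $v_0=\psi u$ and $\zeta=\{\psi^2u-\Phi_u(x)\}/d(x,v_0)$, a unit vector. The function $y\mapsto d(x,y)-\|\Phi_u(x)-\Phi_u(y)\|$ is non-negative, smooth near $v_0$, and zero at $v_0$. Its gradient there vanishes and its Hessian is positive semi-definite. By \eqref{eq:expand}, this means that $\xi(v_0)=2\psi\zeta$ and
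\begin{align*}
    h'\nabla_v^2d(x,v_0)h\ge4\psi^2\,\frac{\|h\|^2-(\zeta'h)^2}{d(x,v_0)}+2\zeta'\Phi_u(h).
\end{align*}
The vanishing of the linear term says that $\e\zeta=(1-2\alpha)u$. Consequently,
\begin{align*}
    h'Hh\ge4\psi^2\,\e\frac{\|h\|^2-(\zeta'h)^2}{d(X,v_0)}+4(2\alpha-1)\{\|h\|^2-(u'h)^2\}.
\end{align*}
For $h\ne0$ the expectation is positive. Otherwise $\Phi_u(X)\in\psi^2u+\R h$ a.s., and $P$ would not be regular by the first assertion of Lemma~\ref{lem:line}. This settles (A), and shows that $o_1'Ho_1>0$ under (B).

Under (B), $H$ commutes with $I_p-2o_jo_j'$ for $j\ge2$, so $O'HO$ is diagonal. Apply \eqref{eq:angle} and Lemma~\ref{lem:shear} with $a=u$, $b=o_j$ and $r=\psi$. They give $f_{P,\alpha}(v(\theta))-f_{P,\alpha}(v_0)\ge c\theta^2$ for some $c>0$ and all small $\theta>0$. By the expansion, $o_j'Ho_j>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
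Choose $r$ with $\e\min\{1,\|X\|^2/r^2\}<\alpha$. By the strong law and \eqref{eq:coercive} for $P_n$, almost surely $\|v_n\|<r$ for all large $n$. On this ball the functions $f_{P_n,\alpha}$ share a Lipschitz constant, so they converge uniformly to $f_{P,\alpha}$ almost surely. Consistency follows from uniqueness up to sign.

(i) We apply Theorem 5.23 of \citet{vdV}. It gives the stated limit for a consistent minimizer under three conditions: the loss is a.s.\ differentiable at $v_0$; it is locally Lipschitz in $v$ with a square-integrable constant; and its mean has a second-order expansion at $v_0$ with a nonsingular matrix. Here $P(\{\pm v_0\})=0$, the Lipschitz constant does not depend on $x$, and the expansion is Lemma~\ref{lem:hessian}.

For the integrability claims, let $\vartheta$ be the angle between $x$ and $v_0$. Then
\begin{align*}
    d(x,v_0)\ge\|v_0\|\min\{\|x-v_0\|,\|x+v_0\|\}\ge\|v_0\|^2\sin\vartheta.
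\end{align*}
The first bound suffices for a locally bounded density, as regularity implies $p\ge2$. Under (B), $U$ has a bounded density on the unit sphere, and $1/\sin\vartheta$ is integrable there when $p\ge3$.

(ii) Put $c=2(u'x)^2/\|x\|^2-1$. Since $d(x,\sqrt t\,u)^2=\|x\|^4-2tc\|x\|^2+t^2$, we can write
\begin{align*}
    d(x,\sqrt t\,u)-\|x\|^2=-tc+\tfrac12t^2k(x,t,u),\qquad0\le k\le\|x\|^{-2}.
\end{align*}
Here $k$ is continuous in $(t,u)$, with $k(x,0,u)=(1-c^2)/\|x\|^2$. Let $k_n$ be its sample mean and $S_n=S_{P_n}$. Then
\begin{align}\label{eq:critical}
    f_{P_n,\alpha}(\sqrt t\,u)=-2t(u'S_nu-\alpha)+\tfrac12t^2k_n(t,u).
\end{align}
By the uniform law of large numbers for a continuous family with an integrable envelope \citep[Example 19.8]{vdV}, $k_n(t,u)\to\kappa$ along any random sequence with $t\to0$ and $u\to\pm u_*$. Regularity gives $\kappa>0$.

Let $\hat u_n$ be a leading unit eigenvector of $S_n$, and put $\Delta_n=2\{\phi_1(S_n)-\alpha\}$. As $\phi_1(S_P)$ is simple, the delta method gives $\sqrt n\Delta_n\rightsquigarrow G$. Write $v_n=\sqrt{t_n}\,u_n$, with $u_n=\hat u_n$ if $t_n=0$. The minimum of \eqref{eq:critical} is at most zero, so $t_n>0$ implies $u_n'S_nu_n\ge\alpha$. Hence $u_n$ and $\hat u_n$ both tend to $u_*$ up to sign. The same inequality and $t_n\to0$ give $t_n=O_P(n^{-1/2})$.

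The function $q_n(t)=-t\Delta_n+\kappa t^2/2$ is minimized over $t\ge0$ at $t_n^*=\max(\Delta_n,0)/\kappa$. By \eqref{eq:critical},
\begin{align*}
    q_n(t_n)+o_P(n^{-1})\le f_{P_n,\alpha}(v_n)\le f_{P_n,\alpha}(\sqrt{t_n^*}\,\hat u_n)=q_n(t_n^*)+o_P(n^{-1}).
\end{align*}
Since $q_n(t_n)-q_n(t_n^*)\ge\kappa(t_n-t_n^*)^2/2$, we get $t_n=t_n^*+o_P(n^{-1/2})$, and (ii) follows.

(iii) By \eqref{eq:origin}, $f_{P_n,\alpha}(v)\ge2\{\alpha-\phi_1(S_{P_n})\}\|v\|^2$. Almost surely the coefficient is eventually positive.
\end{proof}

\subsection{Proofs related to Section \ref{sec:comp}}

The majorization below is that of \citet[Lemma 3]{VRV}. The treatment of the sample points follows the argument of \citet{Kuhn} for the spatial median; see also \citet{BS}. The last step is a standard cone argument from stable manifold theory, in the spirit of \citet{Lee}.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
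Write $f=f_{P_n}$ and $S=S_{P_n}$. Regularity implies that $p\ge2$ and that the data span $\R^p$.

\emph{Step 1: null sets.} The map $T$ is real analytic on the connected open set $\Omega$. Since $\omega_i(v)=1+2X_i'v/\|X_i\|^2+O(\|v\|^2)$, we have $T(0)=0$ and $DT(0)=2S$, which is invertible. So $\det DT$ vanishes only on a null set, and elsewhere $T$ is a local diffeomorphism. Preimages of null sets are therefore null. Hence almost every orbit stays in $\Omega\setminus\{0\}$ and avoids any prescribed null set.

\emph{Step 2: convergence.} For $v\in\Omega$,
\begin{align*}
    2d(X_i,y)\le\omega_i(v)\|X_i-y\|^2+\omega_i(v)^{-1}\|X_i+y\|^2,
\end{align*}
with equality at $y=v$. The resulting quadratic majorant of $f$ has Hessian $L(v)I_p$, where $L(v)\ge2$, and its minimizer is $T(v)=v-\nabla f(v)/L(v)$. Thus
\begin{align*}
    f(T(v))\le f(v)-\|T(v)-v\|^2.
\end{align*}
An orbit in $\Omega$ is therefore bounded and has $\|y_{k+1}-y_k\|\to0$, so its set of accumulation points is connected. An accumulation point in $\Omega$ is fixed by $T$, so $\nabla f$ vanishes there. By Theorem~\ref{thm:general} there are at most three such points. The set of accumulation points is thus finite, and $y_k$ converges to some $y_*$.

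The limit is stationary even when it is not in $\Omega$. Say $y_*=X_j$. Write $f=\mu\,d(X_j,\cdot)+\tilde f$, where $\mu=P_n(\{\pm X_j\})$ and $\tilde f$ is smooth near $X_j$, and let $\gamma=\nabla\tilde f(X_j)$. As $v\to X_j$,
\begin{align*}
    L(v)\|v-X_j\|\to2\mu\|X_j\|,\qquad L(v)\{T(v)-X_j\}=L(v)(v-X_j)-\nabla f(v)\to-\gamma.
\end{align*}
Hence $\|y_{k+1}-X_j\|/\|y_k-X_j\|\to\|\gamma\|/(2\mu\|X_j\|)$, and convergence forces this limit to be at most one. The directional derivatives $2\mu\|X_j\|\|h\|+\gamma'h$ of $f$ at $X_j$ are then non-negative. By Theorem~\ref{thm:general}, $y_*$ is a minimizer unless $y_*=0$ and $\phi_1(S)>1/2$.

\emph{Step 3: orbits tending to zero.} Assume that $\mu_1 := 2\phi_1(S)>\mu_2 := 2\phi_2(S)$. This is automatic if $\phi_1(S)>1/2$. Let $u$ be a leading unit eigenvector of $S$. Write $h=h_uu+h_\perp$ with $h_\perp\perp u$, and set $\mathcal K=\{h\mid\|h_\perp\|\le|h_u|\}$. Choose $\varepsilon>0$ with $\mu_2+2\varepsilon<\mu_1-2\varepsilon$, and also with $\mu_1-2\varepsilon>1$ if $\mu_1>1$. Let $B\subset\Omega$ be a ball about the origin on which $\|DT-2S\|\le\varepsilon$ in operator norm. For $y,z\in B$, the differences $h=y-z$ and $h^*=T(y)-T(z)$ satisfy
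\begin{align}\label{eq:cone}
    |h_u^*-\mu_1h_u|\le\varepsilon\|h\|,\qquad\|h_\perp^*\|\le\mu_2\|h_\perp\|+\varepsilon\|h\|.
\end{align}
If $h\in\mathcal K$, then $h^*\in\mathcal K$ and $|h_u^*|\ge(\mu_1-2\varepsilon)|h_u|$, and the sign of $h_u$ is preserved. If $h\notin\mathcal K$, then $\|h_\perp^*\|\le(\mu_2+2\varepsilon)\|h_\perp\|$.

Let $\mathcal Z$ be the Borel set of points whose entire orbit lies in $B\setminus\mathcal K$. Taking $z=0$ shows that such orbits are $O((\mu_2+2\varepsilon)^k)$. Two distinct points of $\mathcal Z$ cannot differ by a multiple of $u$, since the distance between their $k$th iterates would be at least a constant times $(\mu_1-2\varepsilon)^k$. By Fubini's theorem, $\mathcal Z$ is null.

By Step 1, almost every orbit avoids $\mathcal Z\cup\{0\}$. If such an orbit tends to zero, it must enter $\mathcal K$ and eventually stay there. For $\mu_1>1$ this is impossible, because $|u'y_k|$ would grow geometrically. This completes the proof of the first assertion.

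For $\mu_1\le1$, the only minimizer is the origin, so $y_k\to0$. The ratios $r_k=\|(y_k)_\perp\|/|u'y_k|$ are eventually at most one. As $y_k\to0$, \eqref{eq:cone} with $z=0$ holds with $o(1)$ in place of $\varepsilon$. Hence $r_{k+1}\le(\mu_2/\mu_1)r_k+o(1)$, and $r_k\to0$. The sign of $u'y_k$ is eventually constant, so $y_k/\|y_k\|$ converges to $u$ or to $-u$.
\end{proof}

\end{document}
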